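\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{White's unique exchange conjecture\\ for graphic and cographic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf 2T-graph}, or bispanning graph, is a union of two edge-disjoint spanning trees. If we move an edge from one tree to the other, then some other edge can be moved back so that we again have two spanning trees. The exchange is {\bf unique} if there is only one such edge. White conjectured in 1980 that in a regular matroid any two sequences of bases with the same multiset union are connected by unique exchanges. The case of two spanning trees of a graph was studied by Andres, Hochst\"attler and Merkel and by Bingmann, who left it open. We settle this case: any two decompositions of a 2T-graph into two spanning trees are connected by unique exchanges. For the minimal 2T-graphs, known as {\bf generic circuits}, we show that it suffices to exchange edges at leaves of the trees, even if one prescribed vertex may never be used as the leaf. The general case follows by coarsening a vertex partition along generic circuits. Together with a theorem of Blasiak, this proves White's conjecture for sequences of any length in all graphic and all cographic matroids. We end with some open problems.\\

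\noindent{\bf Keywords:} edge-disjoint spanning trees, 2T-graph, bispanning graph, generic circuit, unique exchange, White's conjecture, reconfiguration.
\end{abstract}

\section{Introduction}

A {\bf colouring} of a graph $G=(V,E)$ is an ordered partition $(S,T)$ of $E$ into two spanning trees. Following \cite{BK}, we call $G$ a {\bf 2T-graph} if it has a colouring; here we also allow the graph on one vertex. A 2T-graph on at least two vertices is a {\bf generic circuit} if no proper subgraph on at least two vertices is a 2T-graph.

Let $(S,T)$ be a colouring and let $e\in S$. An edge $f\in T$ is a {\bf partner} of $e$ if $(S-e+f,\,T-f+e)$ is a colouring, and passing to this colouring is an {\bf exchange}. The partners of $e$ are those edges of the path in $T$ between the ends of $e$ which join the two components of $S-e$. In particular their number is odd. Partners of edges of $T$ are defined symmetrically. The following theorem is due to Farber, Richter and Shank.

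\begin{theorem}\cite{FRS}\label{thm:FRS}
Any two colourings of a 2T-graph are connected by a sequence of exchanges.
\end{theorem}

An exchange of an edge with its only partner is a {\bf unique exchange}. These notions make sense in any matroid. For bases $B,B'$ and $e\in B\setminus B'$, a partner of $e$ is an element $f\in B'\setminus B$ such that $B-e+f$ and $B'-f+e$ are bases. A unique exchange in a sequence of bases is a unique exchange between two of its terms. Two sequences of bases are {\bf compatible} if they have the same length and the same multiset union. In the paper which also contains his well-known conjectures on arbitrary exchanges, White proposed the following.

\begin{conjecture}\cite{White}\label{conj:white}
In a regular matroid, any two compatible sequences of bases can be transformed into each other by unique exchanges and permutations of the terms.
\end{conjecture}

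For arbitrary exchanges much is known. Blasiak \cite{Blasiak} extended Theorem~\ref{thm:FRS} to sequences of any length in graphic matroids, and B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{BMS} extended it to pairs of bases in regular matroids; see also \cite{poly} for polynomial bounds for more than two spanning trees. These results do not control the number of partners. For unique exchanges in regular matroids, even the existence of a single one requires a substantial proof, which was found by McGuinness \cite{McG}.

The {\bf unique exchange graph} $\mathcal U(G)$ of a 2T-graph $G$ has the colourings of $G$ as its vertices, two of them being adjacent if one arises from the other by a unique exchange. The basic case of Conjecture~\ref{conj:white} is the following question.

\begin{problem}\cite{AHM,Bingmann}\label{prob:main}
Is $\mathcal U(G)$ connected for every 2T-graph $G$?
\end{problem}

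Andres, Hochst\"attler and Merkel \cite{AHM} studied this question through a two-player game and treated wheels. Bingmann \cite{Bingmann} collected extensive computational evidence and described how $\mathcal U(G)$ is composed from the unique exchange graphs of smaller graphs. He also identified the obstacle to an induction. When a vertex of degree $3$ is split off, as in the proof of Theorem~\ref{thm:FRS}, a unique exchange of the smaller graph need not be unique in the original one. To our knowledge, Problem~\ref{prob:main} has remained open. We answer it affirmatively.

\begin{theorem}\label{thm:main}
For every 2T-graph $G$ the graph $\mathcal U(G)$ is connected.
\end{theorem}

\begin{theorem}\label{thm:matroid}
In a graphic or cographic matroid, any two compatible sequences of bases can be transformed into each other by unique exchanges alone. In particular, Conjecture~\ref{conj:white} holds for these matroids.
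\end{theorem}

Our reduction to generic circuits resembles the argument by which Bang-Jensen and Kriesell \cite{BK} found good acyclic orientations of 4-regular 4-connected graphs. One takes a coarsest partition of the vertex set into 2T-graphs with the desired property and shows that a generic circuit of the quotient would allow a coarser one. In \cite{BK} the required property of generic circuits was already available. Here it is the main work.

If $u$ is a leaf of one of the trees, then the edge of that tree at $u$ has exactly one partner. We call the resulting unique exchange a {\bf leaf exchange at $u$}; such exchanges were already considered in \cite{AHM,Bingmann}.

\begin{theorem}\label{thm:leaf}
Let $G$ be a 2T-graph and let $r$ be a vertex which belongs to every generic circuit of $G$. Then any two colourings of $G$ are connected by leaf exchanges at vertices other than $r$. In particular, this holds when $G$ is a generic circuit and $r$ is arbitrary.
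\end{theorem}

The proof has two new ingredients. First, a leaf exchange which is destroyed by reinserting a vertex of degree $3$ can be replaced by at most five leaf exchanges (Lemma~\ref{lem:lift}). Secondly, splitting off may create generic circuits which avoid $r$, so that induction no longer applies. We mark an edge in each of them and prove that at least one marked edge can be recoloured (Lemma~\ref{lem:marked}). This weaker statement survives every splitting, and it is enough to steer a colouring to one at which the splitting is harmless.

\section{Notation and Preliminaries}

Graphs are finite and have no loops, but parallel edges are allowed. Trees are identified with their edge sets. We write $i_G(X)$ for the number of edges of $G$ with both ends in $X$, and we say that a tree {\bf spans} $X$ if it induces a connected graph on $X$.

Unique exchanges are reversible. Indeed, if $f$ is the only partner of $e\in S$, then after the exchange $f$ determines the same cut and the same cycle as $e$ did before, so $e$ is its only partner.

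In a 2T-graph $G$ we have $i_G(X)\le 2|X|-2$ for every non-empty $X\subseteq V$. We call $X$ {\bf tight} if equality holds. In this case both trees of every colouring span $X$, and $G[X]$ is a 2T-graph. Single vertices are tight, and the generic circuits of $G$ are induced by the minimal tight sets with at least two vertices. For a partition $\mathfrak P$ of $V$, the {\bf quotient} $G/\mathfrak P$ is obtained by identifying each class to one vertex and deleting the edges inside the classes. The next lemma appears in \cite{Bingmann} for one non-trivial class.

\begin{lemma}\label{lem:product}
Let $\mathfrak P$ be a partition of the vertex set of a 2T-graph $G$ into tight sets. Then $G/\mathfrak P$ is a 2T-graph, and $\mathcal U(G)$ is the Cartesian product of $\mathcal U(G/\mathfrak P)$ and the graphs $\mathcal U(G[X])$, $X\in\mathfrak P$.
\end{lemma}

\pf Both trees of a colouring span every class. Hence a partition $(S,T)$ of $E$ is a colouring of $G$ if and only if it induces a colouring of $G/\mathfrak P$ and of each $G[X]$. In each of these graphs the number of edges of either colour is fixed. So an edge and its partners lie in the same one of them, and the edge has the same partners there as in $G$.
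\epf

A graph $L$ is {\bf sparse} if $i_L(X)\le 2|X|-3$ whenever $|X|\ge2$. A set with at least two vertices for which equality holds is {\bf critical}. Sparse graphs are simple. The hypothesis of Theorem~\ref{thm:leaf} says precisely that $G-r$ is sparse. The following lemma is standard in rigidity theory \cite{Laman}; we include the short proof.

\begin{lemma}\label{lem:laman}
Let $v$ be a vertex of degree $3$ in a sparse graph $L$, with neighbours $a,b,c$.
\begin{itemize}
\item[(a)] If $X,Y$ are critical sets of $L-v$ with $a,c\in X$ and $b,c\in Y$, then $X\cap Y=\{c\}$.
\item[(b)] Some two of $a,b,c$ lie in no common critical set of $L-v$.
\end{itemize}
\end{lemma}

\pf No critical set $W$ of $L-v$ contains all of $a,b,c$, since $W+v$ would induce $2|W+v|-2$ edges. If $|X\cap Y|\ge2$ in (a), then
$$i_L(X\cup Y)\ge i_L(X)+i_L(Y)-i_L(X\cap Y)\ge 2|X\cup Y|-3,$$
so $X\cup Y$ would be such a set. If (b) fails, then by (a) there are three critical sets $X,Y,Z$ whose pairwise intersections are $\{a\},\{b\},\{c\}$. Their union has $|X|+|Y|+|Z|-3$ vertices and at least $2(|X|+|Y|+|Z|)-9$ edges, so again it would be such a set.
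\epf

We need two further known results: the matroid partition theorem, and the combinatorial form of Blasiak's theorem that the toric ideal of a graphic matroid is generated by quadrics.

\begin{theorem}\cite{EF}\label{thm:union}
Let $M_1,M_2$ be matroids on a set $F$ with rank functions $\rho_1,\rho_2$. Then $F$ can be partitioned into an independent set of $M_1$ and an independent set of $M_2$ if and only if $|W|\le\rho_1(W)+\rho_2(W)$ for all $W\subseteq F$.
\end{theorem}

\begin{theorem}\cite{Blasiak}\label{thm:blasiak}
In a graphic matroid, any two compatible sequences of bases can be transformed into each other by permuting the terms and by repeatedly replacing two terms by a compatible pair of bases.
\end{theorem}

\section{Leaf exchanges}

In this section $G$ is a 2T-graph with a fixed vertex $r$, its {\bf root}. Suppose that $u$ is a leaf of $S$ and that $e=up$ is its edge in $S$. The partner of $e$ is the first edge of the path from $u$ to $p$ in $T$. After the exchange $u$ is still a leaf of the first tree, and a second leaf exchange at $u$ undoes the first one.

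Two colourings are {\bf equivalent} if they are connected by leaf exchanges at vertices other than $r$. The same root is used in all smaller graphs derived from $G$.

If $|V|\ge2$, then every degree is at least $2$, and the degrees sum to $4|V|-4$. Hence some vertex $v\ne r$ has degree $2$ or $3$. We call such a vertex {\bf removable} if it is not joined by parallel edges to a vertex other than $r$.

\begin{lemma}\label{lem:deg2}
Let $v$ be a removable vertex of degree $2$. If the restrictions of two colourings of $G$ to the 2T-graph $G-v$ are equivalent, then so are the two colourings.
\end{lemma}

\pf Each colouring of $G-v$ has two extensions to $G$, and they differ by the leaf exchange at $v$. Consider a leaf exchange in $G-v$ at a vertex $u\ne r$, say a leaf of the first tree. At most one edge at $v$ ends in $u$. So in one of the two extensions $u$ is still a leaf of the first tree, and there the same exchange is a leaf exchange of $G$.
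\epf

Now let $v$ be a removable vertex of degree $3$, with edges
$$\alpha=va,\qquad \beta=vb,\qquad \gamma=vc.$$
In every colouring $v$ is a leaf of exactly one tree, and we call the edge of that tree at $v$ {\bf pendant}. The leaf exchange at $v$ makes a different edge pendant. More precisely, let $\gamma\in S$ be pendant. Then $a$ and $b$ lie in different components of $T-v$. The partner of $\gamma$ is $\alpha$ if $c$ lies in the component of $a$, and it is $\beta$ otherwise.

Suppose that $\gamma$ is pendant in some colouring, so that $a\ne b$. Let $G_\gamma$ be obtained from $G-v$ by adding a new edge $g=ab$. The {\bf expansion} of a colouring of $G_\gamma$ gives $\alpha$ and $\beta$ the colour of $g$, and $\gamma$ the other colour. Expansion is a bijection from the colourings of $G_\gamma$ to the colourings of $G$ in which $\gamma$ is pendant. In particular $G_\gamma$ is a 2T-graph. The graphs $G_\alpha$ and $G_\beta$ are defined in the same way.

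\begin{lemma}\label{lem:lift}
Equivalent colourings of $G_\gamma$ have equivalent expansions.
\end{lemma}

\pf It suffices to consider one leaf exchange in a colouring $(S',T')$ of $G_\gamma$. By symmetry it takes place at a leaf $u\ne r$ of $S'$. Let $e=up$ be the edge of $S'$ at $u$, let $P$ be the path from $u$ to $p$ in $T'$, and let $f$ be the first edge of $P$. Let $(S,T)$ be the expansion of $(S',T')$. We must reach the expansion of $(S'-e+f,\,T'-f+e)$. As $v$ is removable and $u\ne r$, at most one of $a,b,c$ equals $u$.

\medskip\noindent{\bf Case 1: $f=g$.} We may assume $u=a$, so $u\ne b,c$. Then $u$ is a leaf of $S=S'+\gamma$, and the partner of $e$ is $\alpha$. The exchange at $u$ gives
$$(S'-e+\alpha+\gamma,\ T'-g+e+\beta).$$
Now $v$ is a leaf of the second tree, with edge $\beta$. The path from $v$ to $b$ in the first tree starts with $\gamma$, because $\alpha$ leads to the leaf $u$. So the exchange at $v$ gives $(S'-e+\alpha+\beta,\ T'-g+e+\gamma)$, as required.

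\medskip\noindent{\bf Case 2: $e=g$.} The reverse exchange belongs to Case~1.

\medskip\noindent{\bf Case 3: $g\notin\{e,f\}$, and $g\in S'$ or $u\ne c$.} If $g\in S'$, then $u\ne a,b$ and $\gamma\in T$. So in either situation $u$ is a leaf of $S$. The path from $u$ to $p$ in $T$ is $P$, possibly with $g$ subdivided, and it starts with $f$. One exchange at $u$ suffices.

\medskip\noindent{\bf Case 4: $g\in T'-f$ and $u=c$.} Here $u\ne a,b$. Let $A$ and $B$ be the components of $T'-g$ containing $a$ and $b$, respectively. By the symmetry between $a$ and $b$ we may assume that $u$ lies in $A$. Only the five edges $e,f,\alpha,\beta,\gamma$ will change colour, so the first tree will always contain the tree $S'-u$, which contains $a$ and $b$. We describe a colouring by listing those two of the five edges which are in the first tree. We start with $\{e,\gamma\}$ and must reach $\{f,\gamma\}$.

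Since $u$ lies in $A$, the exchange at $v$ gives $\{e,\alpha\}$. Now $u$ is a leaf of the first tree.

If $p$ lies in $A$, then $P$ is contained in $A$, and the exchange at $u$ gives $\{f,\alpha\}$. The vertices $u$ and $a$ are still joined by a path in the second tree which avoids $v$. So the exchange at $v$ gives $\{f,\gamma\}$.

If $p$ lies in $B$, then $P$ runs in $A$ from $u$ to $a$, starting with $f$, then along $g$, and then in $B$ from $b$ to $p$. We continue from $\{e,\alpha\}$ with the following four leaf exchanges. In each row the partner is the first edge of the displayed path.
\begin{center}
\begin{tabular}{c|c|c|l|c|c}
leaf & of tree & its edge & path in the other tree & partner & result\\ \hline
$u$ & first & $e$ & $u,v,b$, then in $B$ to $p$ & $\gamma$ & $\{\alpha,\gamma\}$\\
$v$ & second & $\beta$ & $v,a$, then in $S'-u$ to $b$ & $\alpha$ & $\{\beta,\gamma\}$\\
$u$ & first & $\gamma$ & in $A$ from $u$ to $a$, then $v$ & $f$ & $\{f,\beta\}$\\
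$v$ & first & $\beta$ & $v,u,p$, then in $B$ to $b$ & $\gamma$ & $\{f,\gamma\}$
\end{tabular}
\end{center}
All exchanges used are at $u$ or $v$, and neither of these is the root.
\epf

The next lemma will allow us to pass between different splittings at $v$.

\begin{lemma}\label{lem:link}
Suppose that each of $\beta$ and $\gamma$ is pendant in some colouring of $G$. Then there is a colouring in which $\gamma$ is pendant and has partner $\beta$.
\end{lemma}

\pf In a colouring where $\gamma$ is pendant, one of the trees has no path from $a$ to $b$ avoiding $v$. Hence no tight set avoiding $v$ contains both $a$ and $b$. The same holds for $a$ and $c$. Let $A$ be a maximal tight set with $a\in A$ and $v\notin A$, and put $Z=V\setminus(A+v)$. Then $b,c\in Z$.

Let $N$ be the set of vertices of $Z$ with a neighbour in $A$. It is not empty, as $G-v$ is connected. By the maximality of $A$, each vertex of $N$ sends exactly one edge to $A$, and
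\begin{equation}\label{eq:max}
i_G(Y)+|Y\cap N|\le 2|Y|-1\qquad\text{for all non-empty }Y\subseteq Z.
\end{equation}
Let $M_1$ be the cycle matroid of $G[Z]$. Let $M_2$ be the cycle matroid of the graph obtained from $G[Z]$ by identifying all vertices of $N$, where any resulting loops are kept. Let $W\subseteq E(G[Z])$, and let $Y$ range over the vertex sets of the components of $(Z,W)$. Then
$$\rho_1(W)+\rho_2(W)=\sum_Y\bigl(2|Y|-1-\max\{1,|Y\cap N|\}\bigr)\ \ge\ \sum_Y i_G(Y)\ \ge\ |W|,$$
where we used (\ref{eq:max}) and $i_G(Y)\le2|Y|-2$. By Theorem~\ref{thm:union}, the edge set of $G[Z]$ splits into sets $I_1,I_2$ which are independent in $M_1,M_2$, respectively. Moreover,
$$i_G(Z)=(2|V|-2)-3-(2|A|-2)-|N|=(|Z|-1)+(|Z|-|N|).$$
So $I_1$ is a spanning tree of $G[Z]$, and $I_2$ is a spanning forest of $G[Z]$ with exactly one vertex of $N$ in each component.

Take a colouring $(S_A,T_A)$ of $G[A]$. Let $S$ consist of $S_A$, $I_2$, $\gamma$ and all edges between $A$ and $Z$. Let $T$ consist of $T_A$, $I_1$, $\alpha$ and $\beta$. Then $(S,T)$ is a colouring in which $\gamma$ is pendant. The components of $T-v$ have vertex sets $A$ and $Z$, and $b,c\in Z$. So the partner of $\gamma$ is $\beta$.
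\epf

\section{Leaf exchanges suffice in generic circuits}

Even if $G-r$ is sparse, the graph $G_\gamma-r$ need not be. We therefore work with a set $\Gamma\subseteq E$ of {\bf marked} edges such that $G-r-\Gamma$ is sparse.

\begin{definition}
Let $v$ be a removable vertex of degree $3$, and let $\gamma$ be an edge at $v$ which is pendant in some colouring. Let $\Gamma_\gamma$ consist of the edges of $\Gamma$ not incident with $v$, together with the new edge $g$ of $G_\gamma$ if $\Gamma$ contains an edge at $v$. We call $\gamma$ {\bf safe} if $G_\gamma-r-\Gamma_\gamma$ is sparse.
\end{definition}

An equivalence class of colourings is {\bf constant on $\Gamma$} if every edge of $\Gamma$ has the same colour in all members of the class.

\begin{lemma}\label{lem:marked}
Let $G$ be a 2T-graph with root $r$, and let $\Gamma\subseteq E$ be such that $L=G-r-\Gamma$ is sparse. Let $\mathcal K$ be an equivalence class which is constant on $\Gamma$. Then the following holds.
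\begin{itemize}
\item[(a)] For every removable vertex $v$ of degree $3$, the class $\mathcal K$ contains a colouring whose pendant edge at $v$ is safe.
\item[(b)] $\Gamma=\emptyset$.
\end{itemize}
\end{lemma}

\pf We prove both statements together by induction on $|V|$. They are trivial for $|V|=1$.

\medskip\noindent(a) The leaf exchange at $v$ changes the pendant edge. So at least two of the edges at $v$, say $\alpha$ and $\beta$, are pendant in members of $\mathcal K$. We may assume that neither is safe.

The new edge of $G_\beta$ is $g=ac$. The graph $G_\beta-r-\Gamma_\beta$ is either $L-v$ or $L-v+g$, and it is not sparse. Hence $\Gamma$ contains no edge at $v$, we have $a,c\ne r$, and some critical set $X$ of $L-v$ contains $a$ and $c$. In the same way, $b\neq r$ and some critical set $Y$ of $L-v$ contains $b$ and $c$. Thus $v$ has degree $3$ in $L$. By Lemma~\ref{lem:laman}, we have $X\cap Y=\{c\}$, and no critical set of $L-v$ contains $a$ and $b$. Therefore $L-v+ab$ is sparse, and it suffices to find a member of $\mathcal K$ in which $\gamma$ is pendant.

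Take a member of $\mathcal K$ in which $\beta$ is pendant, and let $\mathcal K'$ be the class of the corresponding colouring of $G_\beta$. By Lemma~\ref{lem:lift}, the expansions of all members of $\mathcal K'$ belong to $\mathcal K$. So $\mathcal K'$ is constant on $\Gamma$. On the other hand, $G_\beta-r-(\Gamma+g)=L-v$ is sparse. By (b) for the smaller graph $G_\beta$, the class $\mathcal K'$ is not constant on $\Gamma+g$. Hence $\mathcal K'$ contains two colourings which differ by one exchange involving $g$.

The set $X$ is tight in $G_\beta$ and contains both ends of $g$, so both edges of this exchange lie inside $X$. As $|X\cap Y|=1$, the two colourings agree on all edges inside $Y$. There are at least $2|Y|-3$ such edges, so one of the two colours has $|Y|-1$ of them and spans $Y$, in both colourings. The edge $g$ has this colour in one of the two.

Consider the expansion of that colouring. It belongs to $\mathcal K$, its pendant edge is $\beta$, and the tree containing $\alpha$ and $\gamma$ has a path from $b$ to $c$ inside $Y$. This path avoids $v$, so the partner of $\beta$ is $\gamma$. The leaf exchange at $v$ now makes $\gamma$ pendant.

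\medskip\noindent(b) Choose a vertex $v\ne r$ of degree $2$ or $3$.

Suppose first that $v$ is not removable. Then two parallel edges join $v$ to a vertex other than $r$, and one of them is marked because $L$ is simple. They have different colours, and one of them is the only edge of its colour at $v$. The leaf exchange at $v$ swaps their colours. This is impossible, as $\mathcal K$ is constant on $\Gamma$. So $v$ is removable.

Suppose that $v$ has degree $2$. The leaf exchange at $v$ recolours both edges at $v$, so neither is marked. Restrict a member of $\mathcal K$ to $G-v$. By Lemma~\ref{lem:deg2}, the class of this restriction is constant on $\Gamma$. Since $L-v$ is sparse, induction gives $\Gamma=\emptyset$.

Finally suppose that $v$ has degree $3$. By (a), some member of $\mathcal K$ has a safe pendant edge, say $\gamma$. Let $\mathcal K'$ be the class of the corresponding colouring of $G_\gamma$. By Lemma~\ref{lem:lift}, the expansions of its members belong to $\mathcal K$. A change in the colour of the new edge of $G_\gamma$ changes the colours of all three edges at $v$ in the expansion. Hence $\mathcal K'$ is constant on $\Gamma_\gamma$. As $\gamma$ is safe, induction gives $\Gamma_\gamma=\emptyset$, and therefore $\Gamma=\emptyset$.
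\epf

\noindent{\bf Proof of Theorem~\ref{thm:leaf}.} By assumption $G-r$ is sparse. We show by induction on $|V|$ that all colourings are equivalent, the case $|V|=1$ being trivial. Choose a vertex $v\ne r$ of degree $2$ or $3$. It is removable, since $G-r$ is simple. If it has degree $2$, then we apply induction to $G-v$ and use Lemma~\ref{lem:deg2}.

Let $v$ have degree $3$, and take $\Gamma=\emptyset$. By Lemma~\ref{lem:marked}(a), every class contains a colouring with a safe pendant edge. If $\gamma$ is safe, then $G_\gamma-r$ is sparse. By induction and Lemma~\ref{lem:lift}, all colourings in which $\gamma$ is pendant then lie in one class $\mathcal K_\gamma$. If $\beta$ and $\gamma$ are distinct safe edges, then Lemma~\ref{lem:link} provides a leaf exchange at $v$ which leads from $\mathcal K_\gamma$ to $\mathcal K_\beta$. So there is only one class.
\epf

\section{Graphic and cographic matroids have the unique exchange property}

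We now pass from generic circuits to all 2T-graphs by a coarsening argument similar to that of \cite{BK}.

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}.} Consider the partitions of $V$ into tight sets $X$ for which $\mathcal U(G[X])$ is connected. The partition into single vertices is one of them. Let $\mathfrak P$ be one with as few classes as possible, and suppose that it has at least two.

By Lemma~\ref{lem:product}, the quotient $G/\mathfrak P$ is a 2T-graph on at least two vertices. So it contains a generic circuit $H$, with vertex set $\mathfrak C\subseteq\mathfrak P$, say. The union $W$ of the classes in $\mathfrak C$ is tight, because
$$i_G(W)=\sum_{X\in\mathfrak C}(2|X|-2)+2|\mathfrak C|-2=2|W|-2.$$
We have $G[W]/\mathfrak C=H$, and $\mathcal U(H)$ is connected by Theorem~\ref{thm:leaf}. By Lemma~\ref{lem:product}, the graph $\mathcal U(G[W])$ is a Cartesian product of connected graphs, so it is connected. Replacing the classes in $\mathfrak C$ by $W$ contradicts the choice of $\mathfrak P$. Hence $\mathfrak P=\{V\}$.
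\epf

\noindent{\bf Proof of Theorem~\ref{thm:matroid}.} Let $M$ be graphic, so that it is the cycle matroid of a connected graph; loops lie in no basis and can be ignored. Every permutation is a product of transpositions, and a transposition replaces two terms by a compatible pair. By Theorem~\ref{thm:blasiak} it therefore suffices to connect two compatible pairs $(B_1,B_2)$ and $(B_1',B_2')$.

The two pairs have the same intersection $I$ and the same union $J$. Contract $I$ and delete all edges outside $J$. The result is a 2T-graph, and its colourings are exactly the pairs $(B\setminus I,B'\setminus I)$ for which $(B,B')$ is compatible with $(B_1,B_2)$. This correspondence preserves the set of partners of each element. So Theorem~\ref{thm:main} provides the required unique exchanges.

Finally, replacing every basis by its complement preserves compatibility. An element $f$ is a partner of $e$ with respect to two bases of $M$ if and only if it is a partner of $e$ with respect to their complements in the dual matroid. This gives the cographic case.
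\epf

Problem~\ref{prob:main} is presented in \cite{Bingmann} as the following game, a two-sided version of the one in \cite{AHM}. In each round Alice recolours an edge of her choice, and Bob must recolour a different edge so that the result is again a colouring. Alice wants to interchange the two trees. Bob's legal replies are exactly the partners of her edge, so Theorem~\ref{thm:main} decides the game.

\begin{corollary}
On every 2T-graph and from every colouring, Alice can force any prescribed colouring. In particular, she always wins.
\end{corollary}

\section{Remarks and open problems}

The hypothesis of Theorem~\ref{thm:leaf} cannot be dropped. Join two disjoint 2T-graphs, each with at least two vertices, by two new edges. Both sides are tight, so the edge at a leaf and its partner always lie inside one side. No leaf exchange ever recolours the two new edges.

In Theorem~\ref{thm:main} it is necessary to allow the edge with a unique partner to come from either tree, as the example of $K_4$ in \cite{AHM} shows. Let $S$ be the path $1234$. Its middle edge has three partners, and each of its other two edges has the single partner $14$. So, as long as we select edges of $S$ only, this tree stays inside the cycle $12341$.

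We have not proved Conjecture~\ref{conj:white} for all regular matroids. For arbitrary exchanges, the step from graphs to pairs of bases in regular matroids was made in \cite{BMS} by means of Seymour's decomposition theorem. Our proof uses that a cycle meets the set of edges at a vertex in at most two edges, and it is not clear what should replace this fact across a $3$-sum.

\begin{problem}
Are any two compatible pairs of bases of a regular matroid connected by unique exchanges?
\end{problem}

Lemma~\ref{lem:lift} may multiply the length of a sequence by five at each step of the induction, so our proof gives no polynomial bound on the number of exchanges.

\begin{problem}
Is the diameter of $\mathcal U(G)$ bounded by a polynomial in $|V|$? Is there a polynomial algorithm which finds a sequence of unique exchanges between two given colourings?
\end{problem}

\begin{problem}
For which 2T-graphs are any two colourings connected by leaf exchanges?
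\end{problem}

\end{document}
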